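\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remk}{Remark}
\def\R{\mathbb{R}}\def\A{\mathbb{A}}\def\Z{\mathbb{Z}}\def\T{\mathbb{T}}
\def\Id{\mathrm{Id}}\def\diag{\mathrm{diag}}\def\one{\mathbf{1}}

\begin{document}

\title[Denjoy leaves]{Denjoy leaves of $C^0$-integrable symplectic twist diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud and Zavidovique asked whether a leaf of the invariant foliation of a $C^0$-integrable symplectic twist diffeomorphism of the annulus can be a Denjoy counter-example. We answer this question in their setting, that of $C^1$ diffeomorphisms, by proving that
\begin{itemize}
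\item there are such maps, arbitrarily $C^1$-close to the linear twist, for which almost every leaf is a Denjoy counter-example;
\item an irrational number is the rotation number of a $C^1$ Denjoy leaf of some such map if and only if the denominators of its convergents satisfy $\log q_{k+1}=o(q_k)$.
\end{itemize}
In the first examples the foliation cannot be symplectically straightened on any open set, so the Arnol'd-Liouville theorem fails for continuous foliations. We also obtain a $C^2$ Finsler $2$-torus without conjugate points whose geodesic flow is not orbit equivalent to a flat one.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Main results}
Consider a symplectic twist diffeomorphism of the annulus $\A=\T\times\R$ that is \emph{$C^0$-integrable}: $\A$ is continuously foliated by invariant graphs. We study three questions.
\begin{itemize}
\item Is the dynamics on every leaf conjugate to a rotation?
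\item If not, how many leaves can be exceptional, and with which rotation numbers?
\item Can the foliation be straightened, at least somewhere, by a symplectic homeomorphism?
\end{itemize}

For a smooth foliation, the Arnol'd-Liouville theorem gives symplectic coordinates in which the leaves are horizontal and the map rotates each of them. Variational methods, however, produce foliations that are only continuous. This is the case for twist maps without conjugate points \cite{CS}.

Arnaud and Zavidovique \cite{AZ} showed that much of the Arnol'd-Liouville theorem survives. Every leaf carries a semi-conjugacy to a rotation, which depends continuously on the leaf. It is a conjugacy on the rational leaves and on a residual set of leaves, and on all leaves if the foliation is Lipschitz. They also showed that continuous Arnol'd-Liouville coordinates exist exactly when there is no leaf of the following kind.

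\begin{defi}
A \emph{Denjoy leaf} is a leaf with irrational rotation number that contains a \emph{wandering arc}, i.e.\ a nontrivial arc whose iterates are pairwise disjoint.
\end{defi}

They left open whether Denjoy leaves exist \cite[\S1.1]{AZ}. Individual invariant curves with Denjoy dynamics were built by Herman for $C^{3-\varepsilon}$ twist maps \cite{He} (see also \cite{Ar}), and recently by Wang for $C^\infty$ ones \cite{W}. These constructions provide no invariant foliation. A foliation is a strong constraint: for smooth convex billiards, a continuous invariant foliation near the boundary is automatically analytic \cite{O}.

Our first result says that Denjoy leaves exist and can fill almost all of the annulus. Let $S(x,y)=(x+y,y)$ be the linear twist.

\begin{theorem}\label{Tae}
Arbitrarily $C^1$-close to $S$, there is a $C^0$-integrable $C^1$ symplectic twist diffeomorphism $f$ such that, for Lebesgue almost every $c\in\R$, the leaf with rotation number $c$ is a Denjoy leaf. The complement of the union of the Denjoy leaves has zero area.
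\end{theorem}

By the residual statement recalled above, ``almost every'' cannot be replaced by ``every irrational''.

\begin{cor}\label{Cstraight}
There is no nonempty open set on which the invariant foliation of this map $f$ is the image of the horizontal foliation by an area-preserving homeomorphism. In particular, $f$ has $C^0$ Arnol'd-Liouville coordinates near none of its leaves.
\end{cor}

We next ask which rotation numbers occur. For an irrational $\omega$ with convergents $p_k/q_k$, put
$$\beta(\omega)=\limsup_{k\to\infty}\frac{\log q_{k+1}}{q_k}.$$
Denjoy's $C^1$ circle diffeomorphisms and Herman's curves exist for every irrational rotation number. Inside an invariant foliation there is an arithmetic threshold.

\begin{theorem}\label{Tarith}
For an irrational $\omega$, the following assertions are equivalent.
\begin{enumerate}
\item $\beta(\omega)=0$.
\item Some $C^0$-integrable symplectic twist diffeomorphism has a Denjoy leaf with rotation number $\omega$ that is the graph of a $C^1$ function.
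\item Arbitrarily $C^1$-close to $S$, there are $C^0$-integrable symplectic twist diffeomorphisms having a Denjoy leaf with rotation number $\omega$.
\end{enumerate}
When they hold, the leaf in (3) can be taken to be the circle $\T\times\{\omega\}$.
\end{theorem}

The obstruction is a general inequality. For a leaf $\Gamma$, put
$$\lambda(\Gamma)=\inf_{n\ge1}\frac1n\log\max_\Gamma\|Df^n\|.$$

\begin{proposition}\label{Pobs}
A Denjoy leaf $\Gamma$ with rotation number $\omega$ of a $C^0$-integrable symplectic twist diffeomorphism satisfies $\beta(\omega)\le2\lambda(\Gamma)$. In particular, there is no Denjoy leaf with $\beta(\omega)=\infty$.
\end{proposition}

The construction also has a geometric version. Riemannian tori without conjugate points are flat \cite{BI}. The Finsler analogue of this theorem is the conjecture that the geodesic flow of a Finsler torus without conjugate points is conjugate to a flat one. Burago and Chen \cite{BC} asked whether, at least, geodesics with irrational direction are dense. Both statements fail in class $C^2$.

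\begin{cor}\label{CFinsler}
There is a reversible, strongly convex Finsler metric on $\T^2$, of class $C^2$ off the zero section, such that
\begin{itemize}
\item every geodesic is minimizing in the universal cover;
\item for a set of irrational directions of positive measure, there are geodesics with this direction that are not dense in $\T^2$;
\item the geodesic flow is not orbit equivalent to that of a flat Finsler torus.
\end{itemize}
\end{cor}

\begin{remk}
Our maps are $C^1$ and our metric is $C^2$. We claim no higher regularity, and Corollary \ref{CFinsler} does not decide the questions of \cite{BC} for $C^\infty$ metrics.
\end{remk}

\subsection{Some notations and definitions}
\begin{itemize}
\item $\T=\R/\Z$, and $\|x\|_\T$ is the distance from $x$ to $\Z$. The coordinate projections of $\A$ and $\R^2$ are $\pi_1,\pi_2$.
\item A map of $\A$ and its lift have the same name, and products of maps are compositions. Smooth means $C^\infty$. The $C^1$ distance is the uniform one.
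\item For $t\in\R$, $S^t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $E(t)=\diag(e^t,e^{-t})$. The identity matrix is $\one$.
\item An increasing diffeomorphism $g$ of $\R$ defines the symplectic map $\widehat g(x,y)=(x/g'(y),g(y))$.
\end{itemize}

\begin{defi}
As in \cite{AZ}, a \emph{symplectic twist diffeomorphism} is an area-preserving $C^1$ diffeomorphism $f$ of $\A$, isotopic to the identity, whose lift makes every map $y\mapsto\pi_1f(x,y)$ an increasing diffeomorphism of $\R$.
\end{defi}

\subsection{Content of the different sections}
Our examples are limits of smooth conjugates of $S$, as in the method of Anosov and Katok \cite{AK}. Each conjugacy is supported in a long thin tower. It is built up along the first floors, stretches a horizontal segment on the middle floor, and is undone along the last floors. The resulting perturbations of $S$ need not have summable $C^1$ norms, so we arrange that they have disjoint supports.

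Two further ideas are borrowed. In \S\ref{ssquare} we use corrugations, as in convex integration \cite{Gr}, together with the gain of $L^2$ norm familiar from \cite{DS}. In \S\ref{sshort} we cut off a large deformation in many small nested steps, as in Gromov's local flexibility lemma \cite{Gr,BH}.

\begin{itemize}
\item Section \ref{Sae} proves Theorem \ref{Tae} and Corollary \ref{Cstraight}.
\item Section \ref{Sobs} proves Proposition \ref{Pobs}.
\item Section \ref{Sarith} proves Theorem \ref{Tarith}.
\item Section \ref{SFinsler} proves Corollary \ref{CFinsler}.
\item Appendix \ref{App} states the classical facts that we use.
\end{itemize}

\section{Proof of Theorem \ref{Tae} and Corollary \ref{Cstraight}}\label{Sae}

\subsection{Some generalities}\label{sgen}
Let $B\subset\A$ be a compact set whose \emph{floors} $S^tB$, for the integers $|t|\le T$, are pairwise disjoint. Let $(\psi_t)_{t\in\Z}$ be smooth symplectic diffeomorphisms supported in $B$, with $\psi_t=\Id$ for $|t|\ge T$. The associated \emph{tower map} $\Psi$ equals $S^t\psi_tS^{-t}$ on the floor $S^tB$ and the identity elsewhere. Then $\Psi S\Psi^{-1}=Sk$, where
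\begin{equation}\label{Ekick}
k=S^t\psi_{t+1}\psi_t^{-1}S^{-t}\quad\text{on }S^tB,\qquad -T\le t<T,
\end{equation}
and $k=\Id$ elsewhere.

\begin{proposition}\label{Plimit}
Let $(\Psi_n)_{n\ge1}$ be smooth symplectic diffeomorphisms of $\A$ isotopic to the identity, and put $k_n=S^{-1}\Psi_nS\Psi_n^{-1}$. Assume that
\begin{enumerate}
\item[(a)] suitable lifts satisfy $\sum\|\Psi_n-\Id\|_\infty<\infty$;
\item[(b)] for $j<n$, the support of $k_n$ is disjoint from those of $\Psi_j$ and $k_j$;
\item[(c)] the numbers $\varepsilon_n=\|Dk_n-\one\|_\infty$ are at most $1/20$ and tend to $0$.
\end{enumerate}
Then $f_n=Sk_1\cdots k_n$ converges in the $C^1$ topology to a symplectic twist diffeomorphism $f$, with $\|Df-S\|_\infty\le2\sup\varepsilon_n$. The maps $H_n=\Psi_n^{-1}\cdots\Psi_1^{-1}$ converge uniformly to an area-preserving map $H$ such that $Hf=SH$.

The sets $\Gamma_c=H^{-1}(\T\times\{c\})$ form a continuous foliation by invariant graphs, and $\Gamma_c$ has rotation number $c$. If $c$ is irrational and $H$ is constant on a nontrivial arc of $\Gamma_c$, this arc is wandering.
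\end{proposition}

\begin{proof}
By (b), $k_1\cdots k_n=\Id+\sum_{j\le n}(k_j-\Id)$. The terms have disjoint supports and tend to $0$ in $C^1$ norm, so the series converges in $C^1$. Its sum is $\frac1{20}$-Lipschitz. This gives the assertions about $f$.

Since $k_n$ commutes with $\Psi_j$ for $j<n$, induction gives $f_n=H_n^{-1}SH_n$. By (a), $H_n$ converges uniformly to a continuous map $H$ at bounded distance from the identity. Thus $Hf=SH$, and $H$ pushes the area measure forward to itself.

The level sets of $I_n=\pi_2H_n$ are essential curves invariant by $f_n$. By Birkhoff's theorem (Appendix \ref{App}), they are graphs of $2$-Lipschitz functions. Hence
$$y'-y\ge2|x'-x|\quad\Longrightarrow\quad I_n(x',y')\ge I_n(x,y),$$
and the same holds for $I=\pi_2H$. If $I$ took the same value at two points of a vertical, it would be constant on a rhombus. This is impossible because $H$ preserves area. So $(x,y)\mapsto(x,I(x,y))$ is a proper continuous bijection of $\A$, hence a homeomorphism. The remaining assertions follow from $Hf=SH$.
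\end{proof}

In both applications below, $\sup\|\Psi_n-\Id\|_\infty$ and $\sup\varepsilon_n$ can be made arbitrarily small. Then $f$ is arbitrarily $C^1$-close to $S$.

\subsection{An isotopy of the rectangle}\label{ssquare}
We will rescale a fixed isotopy so as to spread it over a very long tower. Only one entry of the derivative of \eqref{Ekick} is not made small by this rescaling.

\begin{defi}
The \emph{defect} at time $t$ of a smooth path $M_t$ in $SL(2,\R)$ is the absolute value of the upper right entry of $S^t\dot M_tM_t^{-1}S^{-t}$.
\end{defi}

\begin{proposition}\label{Psquare}
Let $0<a\le1/4$ and $\Lambda>0$. There are a smooth family $(\psi_t)_{t\in\R}$ of symplectic diffeomorphisms of $\R^2$, supported in a compact subset of $(-1,1)\times(0,1)$, a smooth diffeomorphism $g$ of $\R$ supported in $(0,1)$, and $r\in(0,1)$, such that
\begin{enumerate}
\item[(i)] $\psi_t=\Id$ for $|t|\ge1$, and $\psi_t=\psi_0$ for $|t|\le a$;
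\item[(ii)] $\psi_0=\widehat g$ on $\{|x|\le r\}$;
\item[(iii)] for every $z$, the path $t\mapsto D\psi_t(z)$ has defect at most $40a$ at all times;
\item[(iv)] $\int_0^1\log g'\le-\Lambda$.
\end{enumerate}
\end{proposition}

It is essential that $\Lambda$ can be chosen independently of $a$.

\subsubsection{Linear models}
Fix a smooth even function $\chi$ that equals $1$ on $[-\frac12,\frac12]$, vanishes outside $(-1,1)$, is non-increasing on $\R_+$ and satisfies $|\chi'|\le3$. For $0<\mu\le2$ put
$$m_t=1+(\mu-1)\chi(t),\qquad M_t^\mu=\begin{pmatrix}1/m_t&0\\ m_tb_t&m_t\end{pmatrix},$$
where $b$ is the odd function given for $t\ge0$ by
$$b_t=\Big(1-\chi\big(\tfrac t{2a}\big)\Big)B_t,\qquad B_t=-\int_t^\infty\frac{2\dot m_s}{s\,m_s^3}\,ds.$$
Then $M_t^\mu$ is smooth in $(t,\mu)$. It equals $\one$ if $\mu=1$ or $|t|\ge1$, and it equals $\diag(1/\mu,\mu)$ if $|t|\le a$. We have
$$\dot MM^{-1}=\begin{pmatrix}-\dot m/m&0\\ m^2\dot b&\dot m/m\end{pmatrix},$$
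so the defect is $|2t\dot m/m-t^2m^2\dot b|$. It vanishes unless $a\le|t|\le2a$. For these $t$ we have $m_t=\mu$ and $B_{|t|}=B_0$. Moreover $\mu^2|B_0|\le2\mu^2|\mu^{-2}-1|\le6$. Hence
\begin{equation}\label{Emodel}
\text{the defect of }M_t^\mu\text{ is at most }(2a)^2\cdot6\cdot\frac3{2a}=36a,\quad\text{for all }\mu\in(0,2].
\end{equation}

\subsubsection{One corrugation}
Fix $\mu_0\in(0,1)$ with $\frac12\log\mu_0+\log2<-\Lambda$. Let $g$ be a smooth diffeomorphism of $\R$ supported in $(0,1)$, and write $g_t=\Id+\chi(t)(g-\Id)$. We call $g$ \emph{admissible} if $\mu_0<g'<2$ and there is a family $(\psi_t)$ as in Proposition \ref{Psquare} that satisfies (i), (ii) for some $r$, (iii) and
\begin{equation}\label{Ejet}
\psi_t(0,y)=(0,g_t(y)),\qquad D\psi_t(0,y)=M_t^{g'(y)}.
\end{equation}
The identity is admissible. Put $s(\mu)=(\mu-\mu_0)(2-\mu)$, which lies in $[0,1]$ for $\mu\in[\mu_0,2]$.

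\begin{lemma}\label{Lcorr}
There is $\eta\in(0,\frac14]$, depending only on $a$ and $\mu_0$, with the following property. If $g$ is admissible and $\alpha$ is a smooth function supported in $(0,1)$ with $0\le\alpha\le s(g')$, then
$$\tilde g(y)=g(y)+h\eta\,\alpha(y)\sin(y/h)$$
is admissible for all small enough $h>0$.
\end{lemma}

\begin{proof}
The constants $C$ below depend only on $a$ and $\mu_0$. The constants in $O(h)$ may also depend on $g$, $\alpha$ and the family $(\psi_t)$ attached to $g$. Since $\eta s(\mu)\le\frac12\min(\mu-\mu_0,2-\mu)$, we have $\mu_0<\tilde g'<2$ for small $h$.

Put $\gamma_t=g_t^{-1}\tilde g_t$. The matrix $(M_t^{g'(\gamma_t(y))})^{-1}M_t^{\tilde g'(y)}$ is lower triangular, has determinant $1$, and has lower right entry $\gamma_t'(y)$. We define $w_t(y)$ by writing it as
\begin{equation}\label{Ew}
\begin{pmatrix}1/\gamma_t'(y)&0\\ w_t(y)/\gamma_t'(y)&\gamma_t'(y)\end{pmatrix}.
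\end{equation}
Let
$$P_t(X,y)=\chi(X/h)\Big(X(\gamma_t(y)-y)+\tfrac12X^2w_t(y)\Big).$$

We first estimate $P_t$. With $\zeta=y/h$ we can write
$$\gamma_t(y)-y=hU(t,y,\zeta,h),\qquad w_t(y)=V(t,y,\zeta,h),$$
where $U,V$ are smooth up to $h=0$ and $2\pi$-periodic in $\zeta$. Put $\mu=g'(y)$. At $h=0$, we have $U=\eta\alpha\chi(t)\sin\zeta/m_t$, and $V$ is read off as in \eqref{Ew} from $(M_t^\mu)^{-1}M_t^{\mu+\eta\alpha\cos\zeta}$. These are fixed smooth functions of $(t,\zeta,\mu,\eta\alpha)$ that vanish when $\eta\alpha=0$, and $\mu\pm\eta\alpha$ stays in $[\mu_0,2]$. So their derivatives in $(t,\zeta)$ of order at most $4$ are bounded by $C\eta$. Since $P_t=h^2\chi(\xi)(\xi U+\frac12\xi^2V)$ with $\xi=X/h$, we obtain
\begin{equation}\label{EP}
|\partial_t^iD^jP_t|\le h^{2-j}\big(C\eta+O(h)\big),\qquad 0\le i\le1,\quad 0\le j\le3.
\end{equation}

For $\eta$ small and then $h$ small, the equations
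$$x=X+\partial_yP_t(X,y),\qquad Y=y+\partial_XP_t(X,y)$$
therefore define a symplectic diffeomorphism $\phi_t(x,y)=(X,Y)$, supported in $[-h,h]\times\operatorname{supp}\alpha$. Implicit differentiation and \eqref{EP} give
\begin{equation}\label{Ephi}
|\phi_t-\Id|+|\partial_t\phi_t|\le h\big(C\eta+O(h)\big),\qquad \|D\phi_t-\one\|+\|\partial_tD\phi_t\|\le C\eta+O(h).
\end{equation}
In the last bound, the third derivatives of $P_t$ occur only multiplied by $\partial_tX$, which absorbs the factor $h^{-1}$.

Near $X=0$ the equations read $x=X\gamma_t'+\frac12X^2w_t'$ and $Y=\gamma_t+Xw_t$. So $\phi_t(0,y)=(0,\gamma_t(y))$, and $D\phi_t(0,y)$ is the matrix \eqref{Ew}. For $|t|\ge1$ we have $\phi_t=\Id$. For $|t|\le a$ we have $w_t=0$ and $\phi_t=\phi_0$, and $\phi_0=\widehat{\gamma_0}$ near the axis $x=0$. Hence $\tilde\psi_t=\psi_t\phi_t$ satisfies (i), (ii) and \eqref{Ejet} with $\tilde g$ in place of $g$.

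It remains to check (iii). Where $|x|>h$, nothing has changed. Where $|x|\le h$, \eqref{Ejet} and \eqref{Ephi} give
$$\|D\tilde\psi_t(x,y)-M_t^{g'(y)}\|+\|\partial_tD\tilde\psi_t(x,y)-\dot M_t^{g'(y)}\|\le C\eta+O(h).$$
By \eqref{Emodel}, the defect there is at most $36a+C\eta+O(h)$. We choose $\eta$ with $C\eta\le a$, and then $h$ small.
\end{proof}

\subsubsection{End of the proof of Proposition \ref{Psquare}}
Let $\mathcal E\le4$ be the supremum of $\int_0^1(g')^2$ over admissible $g$. In Lemma \ref{Lcorr},
$$\lim_{h\to0}\int_0^1(\tilde g')^2=\int_0^1(g')^2+\frac{\eta^2}2\int_0^1\alpha^2.$$
Letting $\alpha$ increase to $s(g')$ on $(0,1)$, we find for every admissible $g$
$$\int_0^1(g')^2+\frac{\eta^2}2\int_0^1s(g')^2\le\mathcal E.$$
Along a maximizing sequence, $\int_0^1s(g')^2$ thus tends to $0$. The distribution of $g'$ on $[0,1]$ has mean $1$, so it converges to the unique probability on $\{\mu_0,2\}$ with mean $1$. This probability gives mass $1/(2-\mu_0)\ge\frac12$ to $\mu_0$. Hence the limit of $\int_0^1\log g'$ is at most $\frac12\log\mu_0+\log2<-\Lambda$. \qed

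\subsection{Construction of the towers}\label{stowers}

\begin{lemma}\label{Lscale}
For a family $(\psi_t)$ given by Proposition \ref{Psquare}, there is $C\ge1$ with the following property. Let $T\ge1$, and let $L$ be an affine map with $DL=\diag(\sigma,\sigma/T)$. If $|t|\le T$, $|u-t/T|\le T^{-1/2}$ and $0\le u'-u\le2/T$, then
$$\big\|D\big(S^tL\psi_{u'}\psi_u^{-1}L^{-1}S^{-t}\big)-\one\big\|_\infty\le80a+CT^{-1/2}.$$
\end{lemma}

\begin{proof}
Put $Z_u=\partial_uD\psi_u\,(D\psi_u)^{-1}$. Since $S^tDL=DL\,S^{t/T}$, the matrix to be estimated is
$$DL\Big((u'-u)S^uZ_uS^{-u}+O(T^{-3/2})\Big)DL^{-1}.$$
Conjugation by $DL$ multiplies the upper right entry by $T$ and does not increase the others. The claim follows from (iii).
\end{proof}

Fix a large integer $i_0$. For each $i\ge i_0$, apply Proposition \ref{Psquare} with $a=4^{-i}$ and $\Lambda=6\log(4/a)+1$. This gives $\psi^{(i)},g^{(i)},r^{(i)}$, and a constant $C^{(i)}$ from Lemma \ref{Lscale}. Let $T_0$ be a large power of $4$. Choose a non-decreasing sequence $i(n)\ge i_0$ that tends to infinity so slowly that
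\begin{equation}\label{Eslow}
C^{(i(n))}\le4^{-i(n)}2^n\sqrt{T_0},\qquad \big\|\log(g^{(i(n))})'\big\|_\infty+|\log r^{(i(n))}|=O(n^{1/4}).
\end{equation}
For $n\ge1$ put
$$a_n=4^{-i(n)},\quad r_n=r^{(i(n))},\quad T_n=\frac{4T_{n-1}}{a_n},\quad W_n=\sqrt{T_n},\quad\sigma_n=T_n^{-6},\quad\delta_n=\frac{\sigma_n}{T_n}.$$
Then $1\le C^{(i(n))}\le a_nW_n$. As $a_nW_n$ is a power of $2$, the integer $W_n$ divides $a_nT_n$. We cut the integers of $[-T_n,-a_nT_n)\cup[a_nT_n,T_n)$ into \emph{windows} of $W_n$ consecutive integers.

\begin{defi}
Let $J$ be a closed interval of length $\delta_n$. An integer $t$ is \emph{busy} for $(n,J)$ if $\|(t-s)y\|_\T\le2\sigma_j$ for some $1\le j<n$, some integer $|s|\le T_j$ and some $y\in J$. The interval $J$ is \emph{$n$-good} if
\begin{itemize}
\item the floors $S^t([-\sigma_n,\sigma_n]\times J)$, $|t|\le T_n$, are pairwise disjoint;
\item in every window, at most half of the integers are busy.
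\end{itemize}
\end{defi}

\begin{lemma}\label{Lgood}
For almost every $c$ and all $n\ge n_0(c)$, every closed interval $J\subset[c-2\delta_n,c+2\delta_n]$ of length $\delta_n$ is $n$-good.
\end{lemma}

\begin{proof}
For almost every $c$ there is $\gamma>0$ with $\|qc\|_\T\ge\gamma q^{-2}$ for all integers $q\ne0$. The set $R_j=\{q\in\Z:\|qc\|_\T\le6\sigma_j\}$ contains $0$, and its elements are at least $Q_j=(\gamma/12)^{1/2}T_j^3$ apart. If $j\le n$, $|q|\le2T_n$, $y\in J$ and $\|qy\|_\T\le2\sigma_j$, then $q\in R_j$. For large $n$ we have $Q_n>2T_n$, so the floors are disjoint.

A busy integer in a window can be written $t=s+q$, with $|s|\le T_j$ and $q\in R_j$ for some $j<n$. Here $0<|q|\le2T_n$, because $|t|\ge4T_{n-1}$. So only the indices with $Q_j\le2T_n$ contribute. Each of them contributes a proportion at most $3T_j(1/Q_j+1/W_n)$ of the window.

Choose $j_0$ with $\sum_{j>j_0}3T_j/Q_j\le\frac18$. The sum of the $T_j$ with $Q_j\le2T_n$ is $O(T_n^{1/3})=o(W_n)$. So the indices $j>j_0$ contribute at most $\frac18+o(1)$. By unique ergodicity of the rotation by $c$, the indices $j\le j_0$ contribute at most $\sum_j36T_j\sigma_j+o(1)\le\frac18+o(1)$, uniformly in the window.
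\end{proof}

Let $\vartheta=(\vartheta_n)_{n\ge1}$ be any sequence in $[0,1)$. The \emph{blocks of level $n$} are the intervals $\delta_n(l+\vartheta_n+[0,1])$, $l\in\Z$. For an $n$-good block $J=[y_0,y_0+\delta_n]$, define $u:\Z\to\R$ by the following rules.
\begin{itemize}
\item $u(t)=t/T_n$ if $|t|\le a_nT_n$, if $|t|\ge T_n$, or if $W_n$ divides $t$.
\item In each window, $u(t+1)-u(t)$ vanishes at the busy integers and takes a common value at the others.
\end{itemize}
Then $0\le u(t+1)-u(t)\le2/T_n$ and $|u(t)-t/T_n|\le T_n^{-1/2}$.

Put $L(x,y)=(\sigma_nx,y_0+\delta_ny)$. On $\T\times J$, let $\Psi_n$ be the tower map of the family $L\psi^{(i(n))}_{u(t)}L^{-1}$. Over the blocks that are not good, let $\Psi_n=\Id$. This defines a smooth symplectic diffeomorphism of $\A$.

The hypotheses of Proposition \ref{Plimit} hold for every $\vartheta$. The floors have diameter at most $4\sigma_n$, which gives (a). By \eqref{Ekick}, $k_n$ is supported in floors whose index $t$ is not busy. A point $(x,y)$ of such a floor satisfies $\|x-ty\|_\T\le\sigma_n$. A point of a floor of index $s$ and level $j<n$ satisfies $\|x-sy\|_\T\le\sigma_j$. So these floors are disjoint, which gives (b). Finally, Lemma \ref{Lscale} gives $\varepsilon_n\le81a_n$, hence (c).

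We obtain a $C^0$-integrable map $f=f_\vartheta$. It is as $C^1$-close to $S$ as we wish if $i_0$ and $T_0$ are large.

\subsection{The wandering arcs}
We now choose the $\vartheta_n$ independently and uniformly in $[0,1)$.

Let $g_n$ be the diffeomorphism of $\R$ that is the rescaled copy of $g^{(i(n))}$ on each good block of level $n$, and the identity on the other blocks. It depends on $\vartheta$ only through $\vartheta_n$, in a Borel way. By (ii),
\begin{equation}\label{Ecentre}
\Psi_n(x,y)=\big(x/g_n'(y),g_n(y)\big)\qquad\text{for }|x|\le r_n\sigma_n,\ y\in\R.
\end{equation}
Put $G_n=\lim_{m\to\infty}g_m^{-1}\cdots g_{n+1}^{-1}$. By Proposition \ref{Plimit}, $G_0=\pi_2H(0,\cdot)$ is a homeomorphism of $\R$. So is every $G_n$, because $G_n=G_{n-1}g_n$.

Fix $c$ as in Lemma \ref{Lgood} and put $c_n=G_n^{-1}(c)$. Then
$$c_{n-1}=g_n(c_n),\qquad |c_n-c|\le\sum_{m>n}\delta_m\le\delta_n.$$
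So the block of level $n$ containing $c_n$ is good for $n\ge n_0(c)$. Let $v_n\in[0,1)$ be the relative position of $c_n$ in this block, i.e.\ the fractional part of $c_n/\delta_n-\vartheta_n$.

The point $c_n$ depends only on $(\vartheta_m)_{m>n}$. Hence $v_n$ is uniformly distributed and independent of $(\vartheta_m)_{m>n}$, and so of $(v_m)_{m>n}$. The variables $X_n=\log(g^{(i(n))})'(v_n)$ are therefore independent. By (iv) and \eqref{Eslow},
$$\mathbb EX_n\le-6\log(T_n/T_{n-1})-1,\qquad|X_n|=O(n^{1/4}).$$
We have $X_n=\log g_n'(c_n)$ for $n\ge n_0(c)$, and $\sum\operatorname{Var}(X_n)/n^2<\infty$. Kolmogorov's strong law of large numbers gives, almost surely,
$$\prod_{j=1}^ng_j'(c_j)\le\sigma_ne^{-n+o(n)}.$$
As $\log r_n=o(n)$, there is almost surely an $\ell>0$ such that
\begin{equation}\label{Eell}
\ell\prod_{j=1}^ng_j'(c_j)\le r_n\sigma_n\qquad\text{for all }n\ge1.
\end{equation}
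By \eqref{Ecentre} and induction, for $|x|\le\ell$,
$$H_n(x,c_0)=\Big(x\prod_{j=1}^ng_j'(c_j),\,c_n\Big)\longrightarrow(0,c).$$
So $[-\ell,\ell]\times\{c_0\}$ is a wandering arc of $\Gamma_c$.

The existence of $\ell>0$ satisfying \eqref{Eell} is a Borel condition on $(c,\vartheta)$. By Fubini's theorem, there is a $\vartheta$ for which it holds for almost every $c$. Since $H$ preserves area, the other leaves form a set of zero area. This proves Theorem \ref{Tae}. \qed

\subsection{Proof of Corollary \ref{Cstraight}}
Suppose that an area-preserving homeomorphism $\Phi$, from an open rectangle onto an open subset of $\A$, sends horizontal segments into leaves. Almost every point of $\A$ lies on a Denjoy leaf, and almost every point is recurrent by Poincar\'e's theorem. By Fubini's theorem, $\Phi$ sends some horizontal segment onto an arc of a Denjoy leaf in which recurrent points are dense. This is impossible, because the recurrent points of a Denjoy leaf form a Cantor set. \qed

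\section{Proof of Proposition \ref{Pobs}}\label{Sobs}
Let $\rho(z)$ be the rotation number of the leaf through $z$. Fix $\lambda'>\lambda(\Gamma)\ge0$. For some $n_0$ we have $\|Df^{n_0}\|<e^{\lambda'n_0}$ on $\Gamma$, hence on a compact invariant annulus that is a neighbourhood of $\Gamma$. On this annulus, $\|Df^n\|\le Ce^{\lambda'n}$ for all $n\ge0$.

Let $p/q=p_k/q_k$ with $k$ large. We assume $p/q<\omega$; the other case is symmetric. The function
$$d(z)=\pi_1f^q(z)-\pi_1(z)-p,$$
computed with the lift, is well defined on $\A$. It is positive where $\rho>p/q$ and negative where $\rho<p/q$. On the invariant annulus $\mathcal A=\{p/q<\rho\le\omega\}$, Birkhoff's ergodic theorem gives
\begin{equation}\label{Eupper}
\int_{\mathcal A}d=\int_{\mathcal A}(q\rho-p)\le\frac C{q_{k+1}}.
\end{equation}

Let $\ell$ be the length of the projection of a wandering arc of $\Gamma$, and let $z$ be the left end of this arc. The lifted map $f^q-(p,0)$ moves the arc to the right and off itself, so $d(z)\ge\ell$. Hence $d\ge\ell/2$ on a disc centred at $z$ of radius $C^{-1}e^{-\lambda'q}$, with $C$ independent of $k$.

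On this disc $\rho\ge p/q$. The part of the disc below $\Gamma$ is thus contained in $\mathcal A$, up to a subset of one leaf. Since $\Gamma$ is a Lipschitz graph, this part fills a fixed proportion of the disc. Therefore $\int_{\mathcal A}d\ge C^{-1}e^{-2\lambda'q}$. With \eqref{Eupper}, we get $q_{k+1}\le Ce^{2\lambda'q_k}$, so $\beta(\omega)\le2\lambda'$. \qed

\section{Proof of Theorem \ref{Tarith}}\label{Sarith}

\subsection{Proof that (2) and (3) each imply (1)}
Assume (2). The projected dynamics $g$ on the leaf $\Gamma$ is a uniquely ergodic $C^1$ circle diffeomorphism. So $\frac1n\log(g^n)'$ converges uniformly to a constant, which is $0$ because $\int_\T(g^n)'=1$. In the frame formed by the tangent to $\Gamma$ and the vertical, $Df$ is triangular with diagonal $(g',1/g')$. Hence $\lambda(\Gamma)=0$, and Proposition \ref{Pobs} gives (1).

Assume (3) and fix $n$. If $f$ is close enough to $S$, then $\|Df^n\|\le n+2$. Proposition \ref{Pobs} gives $\beta(\omega)\le\frac2n\log(n+2)$. Since $n$ is arbitrary, (1) holds.

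\subsection{Stretching at an exponential rate}\label{sshort}
When only $\beta(\omega)=0$ is assumed, the towers may have to be almost exponentially thin. We therefore need a quantitative substitute for Proposition \ref{Psquare}. In this subsection $t$ is an integer, and $C$ and the constants in $O(\cdot)$ are absolute.

\begin{proposition}\label{Pshort}
There is $\Delta_0$ with the following property. Let $T\ge\Delta\ge\Delta_0$ be integers, and let $0<\kappa\le\frac1{20}$ satisfy $\kappa\Delta\ge10\log(6T)$. Let $\mathcal G\subset[T,T+\Delta)$ be a set of at least $\Delta/2$ integers, and put $\mathcal G^*=\mathcal G\cup(-1-\mathcal G)$. Then there are smooth symplectic diffeomorphisms $\psi_t$ of $\R^2$, supported in the unit disc and preserving the axis $y=0$, such that
\begin{enumerate}
\item[(i)] $\psi_t=\Id$ for $|t|\ge T+\Delta$, and $\psi_{t+1}=\psi_t$ for $t\notin\mathcal G^*$;
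\item[(ii)] $\|D(S^t\psi_{t+1}\psi_t^{-1}S^{-t})-\one\|_\infty\le C\kappa$ for all $t$;
\item[(iii)] $\psi_0=E(u)$ on the disc of radius $\exp(-\Delta^6)$, for some $u\ge\kappa\Delta/10$.
\end{enumerate}
\end{proposition}

\subsubsection{A path of linear models}
Discarding at most one element, we assume that $\mathcal G$ has $2m$ elements, with $m\ge\Delta/5$. Put
$$\alpha_t=\frac{\#\{s\in\mathcal G:s\ge|t|\}}{2m},\qquad\bar\alpha_t=\min(\alpha_t,1-\alpha_t).$$
For real parameters $u,v$, define
$$\xi_t=e^{u\alpha_t-v\bar\alpha_t},\qquad d_t=\frac1{\xi_t\xi_{t+1}},\qquad\tau_0=0,\quad\tau_{t+1}=\tau_t+d_t.$$
The sequence $\xi$ is even and $\tau$ is odd. As $u$ runs through $\R$, $\tau_{T+\Delta}$ decreases strictly from $+\infty$ to a limit at most $\Delta$. So the equation $\tau_{T+\Delta}=T+\Delta$ defines $u=u(v)$, with $u(0)=0$. Moreover
$$\frac{du}{dv}=\frac{\sum d_t(\bar\alpha_t+\bar\alpha_{t+1})}{\sum d_t(\alpha_t+\alpha_{t+1})}\in[0,1],$$
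where the sums are over $0\le t<T+\Delta$.

From now on $0\le v\le\kappa m$ and $u=u(v)$. Then $|\log(\xi_{t+1}/\xi_t)|\le(u+v)/2m\le\kappa$. At a time $t>0$ where $\alpha_t=\frac12$, we have $e^{v-u-\kappa}\le d_t\le2T$. Hence
\begin{equation}\label{Eu}
u(\kappa m)\ge\kappa m-\log(6T)\ge\kappa\Delta/10.
\end{equation}
Put $A_t=A_t^v=E(\log\xi_t)S^{\tau_t}$. Then $A_0=E(u)$, and $A_t=S^t$ if $v=0$ or $|t|\ge T+\Delta$. Also
\begin{equation}\label{EA}
A_{t+1}A_t^{-1}=\begin{pmatrix}\xi_{t+1}/\xi_t&1\\0&\xi_t/\xi_{t+1}\end{pmatrix}=S+O(\kappa),
\end{equation}
and this matrix equals $S$ for $t\notin\mathcal G^*$.

\subsubsection{Cutting off one step}
Put $\eta=\kappa m/\Delta^4\le\kappa/\Delta^3$.

\begin{lemma}\label{Lstep}
Let $0\le v\le\kappa m-\eta$, and denote with a tilde the objects attached to $v+\eta$. There are smooth symplectic diffeomorphisms $\varphi_t$, preserving the axis $y=0$ and satisfying (i), such that
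\begin{itemize}
\item $\varphi_t$ is supported in the disc of radius $e^{C\Delta}$, and equals $A_t^{-1}\tilde A_t$ on the disc of radius $e^{-C\Delta}$;
\item $D(A_{t+1}\varphi_{t+1}\varphi_t^{-1}A_t^{-1})=S+O(\kappa)$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Theta^w$ be the Hamiltonian flow of $xy\,\chi(x^2+y^2)$. It is supported in the unit disc and preserves the axis $y=0$. For $|w|\le1$ it equals $E(w)$ on the disc of radius $\frac1{10}$.

We have $|\log(\tilde\xi_t/\xi_t)|\le\eta$, hence $|\log(\tilde d_t/d_t)|\le2\eta$. For $|t|\ge T$, define $w_t$ and $z_t$ by
$$\tilde\tau_t=e^{-2w_t}\tau_t,\qquad\tilde\xi_t=e^{w_t+z_t}\xi_t.$$
Then $|w_t|\le\eta$, $|z_t|\le2\eta$ and $\tilde A_t=E(z_t)A_tE(w_t)$. With $N_t=\diag(1,|\tau_t|)$, put
$$\theta_t=N_t^{-1}\Theta^{w_t}N_t,\qquad\phi_t=A_t^{-1}\Theta^{z_t}A_t\,\theta_t.$$
Since $\tau_T=Te^{-2u}$ and $\xi_T=e^u$, we have $z_{\pm T}=0$ and $\phi_{-T}=\phi_T$. We put $\phi_t=\phi_T$ for $|t|<T$. For $|t|\ge T+\Delta$ we have $\phi_t=\Id$.

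For $T\le|t|\le T+\Delta$, the matrices $A_t^{\pm1}$ and $N_t^{\pm1}$ have norm at most $e^{C\Delta}$, because $T\le e^\Delta$. So the $\phi_t$ have the first property in the lemma. We claim that
\begin{equation}\label{Eclaim}
D(A_t\phi_{t+1}\phi_t^{-1}A_t^{-1})=\one+O(\eta)\qquad\text{for all }t.
\end{equation}
This is clear for $-T\le t<T$. For the other $t$, the map in \eqref{Eclaim} is the product
$$\big(A_tA_{t+1}^{-1}\Theta^{z_{t+1}}A_{t+1}A_t^{-1}\big)\ \big(A_t\theta_{t+1}\theta_t^{-1}A_t^{-1}\big)\ \Theta^{-z_t}.$$
By \eqref{EA}, the outer factors have derivative $\one+O(\eta)$.

For the middle factor, put $\nu=d_t/|\tau_t|$. The ratio of two consecutive $d_s$ is at most $e^{2\kappa}$, so $\nu\le\frac12$. The identity
$$\frac{\tilde\tau_{t+1}}{\tau_{t+1}}-\frac{\tilde\tau_t}{\tau_t}=\frac{d_t}{\tau_{t+1}}\Big(\frac{\tilde d_t}{d_t}-\frac{\tilde\tau_t}{\tau_t}\Big)$$
gives $w_{t+1}-w_t=O(\eta\nu)$. Now
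$$N_t\theta_{t+1}\theta_t^{-1}N_t^{-1}=R^{-1}\Theta^{w_{t+1}}R\,\Theta^{-w_t},\qquad R=\diag(1,1\pm\nu).$$
This map has uniformly bounded support and depends smoothly on $(w_t,w_{t+1},\nu)$. It is the identity when $w_{t+1}=w_t$ and $\nu w_t=0$. So its derivative is $\one+O(|w_{t+1}-w_t|+\nu|w_t|)=\one+O(\eta\nu)$. To return to the middle factor, we conjugate by
$$A_tN_t^{-1}=\diag\Big(\xi_t,\frac1{\xi_t|\tau_t|}\Big)S^{\pm1}.$$
Since $\xi_t^2|\tau_t|=\xi_t/(\nu\xi_{t+1})\in[1,2/\nu]$, this multiplies the error by $O(1/\nu)$. The claim \eqref{Eclaim} follows.

We still have to obtain (i). Divide $\Z$ into the maximal intervals on which $\alpha_t$ is constant. In each of them choose a point $t^*$, taking $t^*=0$ in the central one, and put $\varphi_t=\phi_{t^*}$ on that interval. The matrix $A_t^{-1}\tilde A_t$ is constant on the interval, so the first property in the lemma persists. The second is clear for $t\notin\mathcal G^*$.

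For $t\in\mathcal G^*$, the map $\varphi_{t+1}\varphi_t^{-1}$ is a product of at most $\Delta$ nontrivial maps $\phi_{s+1}\phi_s^{-1}$. Here $|s-t|\le\Delta$, and $s$ lies in the interval of $t$ or in that of $t+1$. So $\|(A_tA_s^{-1})^{\pm1}\|=O(\Delta)$ by \eqref{EA}. By \eqref{Eclaim}, each factor conjugated by $A_t$ has derivative $\one+O(\eta\Delta^2)$. Their product has derivative $\one+O(\eta\Delta^3)=\one+O(\kappa)$, and we conclude with \eqref{EA}.
\end{proof}

\subsubsection{End of the proof of Proposition \ref{Pshort}}
Let $\mathbb D_i$ be the disc of radius $e^{-2iC\Delta}$, with $C$ as in Lemma \ref{Lstep}. For $1\le i\le\Delta^4$, apply the lemma with $v=(i-1)\eta$ and conjugate by a homothety. We get maps $\varphi_t^i$ that are supported in $\mathbb D_{i-1}$ and linear on $\mathbb D_i$, with the same bound on derivatives.

Put $\Phi_t^i=S^t\varphi_t^1\cdots\varphi_t^i$. By induction, $\Phi_t^i=A_t^{i\eta}$ on $\mathbb D_i$. On $\Phi_t^{i-1}(\mathbb D_{i-1})$, the map $\Phi_{t+1}^i(\Phi_t^i)^{-1}$ is the one estimated in Lemma \ref{Lstep}. Elsewhere it equals $\Phi_{t+1}^{i-1}(\Phi_t^{i-1})^{-1}$. The errors therefore do not add up, and its derivative is $S+O(\kappa)$ uniformly in $i$.

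So $\psi_t=S^{-t}\Phi_t^{\Delta^4}$ satisfies (i) and (ii). It satisfies (iii) by \eqref{Eu}, as soon as $\Delta\ge2C$. \qed

\subsection{Proof that (1) implies (2) and (3)}
Assume $\beta(\omega)=0$. For integers $s\ge0$ put
$$\varrho(s)=10^{-4}(s+1)^{-2}\min_{1\le q\le2000(s+1)}\|q\omega\|_\T.$$
This function is decreasing, and our hypothesis gives $|\log\varrho(s)|=o(s)$. In this subsection, an integer $t$ is \emph{busy} if
$$\|(t-s)\omega\|_\T\le\varrho(|s|)\quad\text{for some integer }s\ne t\text{ with }|s|\le|t|.$$
This condition is invariant under $t\mapsto-t$.

\begin{lemma}\label{Lbusy}
For large $X$, at most $X/100$ integers of $[0,X]$ are busy.
\end{lemma}

\begin{proof}
Their number is at most $\sum_{s\in\Z}\mathcal N(\varrho(|s|))$, where $\mathcal N(\epsilon)$ counts the integers $1\le q\le2X$ with $\|q\omega\|_\T\le\epsilon$. Let $q_k\le2X<q_{k+1}$. For $q_k$ consecutive integers $q$, the points $q\omega\in\T$ are at least $1/(2q_k)$ apart. Hence
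$$\mathcal N(\epsilon)\le\frac{4X}{q_k}(4\epsilon q_k+1)=16\epsilon X+\frac{4X}{q_k}.$$
Moreover $\mathcal N(\epsilon)=0$ if $\epsilon<\|q_k\omega\|_\T$. So only the integers $s$ with $2000(|s|+1)<q_k$ contribute, and there are at most $q_k/1000$ of them. The total is at most $(48\cdot10^{-4}+4\cdot10^{-3})X<X/100$.
\end{proof}

Put
$$\epsilon(T)=\frac{|\log\varrho(2T)|+\sqrt T}T,\qquad\kappa(T)=\max\Big(T^{-1/24},\ \sup_{T'\ge T}\sqrt{\epsilon(T')}\Big).$$
The function $\kappa$ is non-increasing and tends to $0$. Starting from a large integer $T_1$, define
$$\Delta_n=\lfloor T_n^{1/12}\rfloor,\qquad T_{n+1}=T_n+\Delta_n,\qquad\sigma_n=\frac{\varrho(T_{n+1})}{4T_{n+1}}.$$
Let $\mathcal G_n$ be the set of integers $t\in[T_n,T_{n+1})$ such that neither $t$ nor $t+1$ is busy. Then $\mathcal G_n^*$ contains no busy integer.

Let $B_n$ be the closed disc of radius $\sigma_n$ centred at $(0,\omega)$. For $|t|\le T_{n+1}$, the floor $S^tB_n$ projects to within $\varrho(T_{n+1})/2$ of $t\omega$. By the definition of $\varrho$, these floors are pairwise disjoint.

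If $\#\mathcal G_n<\Delta_n/2$, we put $\Psi_n=\Id$ and $u_n=0$. Otherwise we apply Proposition \ref{Pshort} to $(T_n,\Delta_n,\kappa(T_n),\mathcal G_n)$; its hypotheses hold when $T_1$ is large. We transport the resulting family to $B_n$ by a homothety and a translation. We let $\Psi_n$ be its tower map, and $u_n\ge\kappa(T_n)\Delta_n/10$ be the exponent in (iii).

Hypothesis (a) of Proposition \ref{Plimit} holds because $\sum\varrho(T_n)<\infty$. Hypothesis (c) holds because $\varepsilon_n\le C\kappa(T_n)$. For (b), $k_n$ is supported in the floors $S^tB_n$ with $t\in\mathcal G_n^*$. For $j<n$, the maps $\Psi_j$ and $k_j$ are supported in the floors $S^sB_j$ with $-T_{j+1}\le s<T_{j+1}$. Such indices satisfy $s\ne t$ and $|s|\le|t|$. If the two floors met, we would have $\|(t-s)\omega\|_\T\le\varrho(T_{j+1})\le\varrho(|s|)$, and $t$ would be busy.

We thus obtain a $C^0$-integrable map $f$, which is as $C^1$-close to $S$ as we wish if $T_1$ is large. Every $\Psi_n$ preserves $\T\times\{\omega\}$, so this circle is the leaf $\Gamma_\omega$.

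Let $n$ be large. By Lemma \ref{Lbusy}, the intervals $[T_j,T_{j+1})$ with $j\le n$ and $u_j=0$ have total length at most $T_{n+1}/25$. Hence
$$u_1+\dots+u_n\ge\frac{\kappa(T_n)T_n}{20}\ge2\epsilon(T_n)T_n\ge|\log\sigma_n|+\Delta_n^6.$$
So there is $\ell>0$ with $\ell e^{-u_1-\dots-u_n}\le\sigma_n\exp(-\Delta_n^6)$ for all $n\ge1$. By (iii) and induction, for $|x|\le\ell$,
$$H_n(x,\omega)=(e^{-u_1-\dots-u_n}x,\omega)\longrightarrow(0,\omega).$$
Thus $\T\times\{\omega\}$ is a Denjoy leaf. This proves (2), (3) and the last assertion of Theorem \ref{Tarith}. \qed

\section{Proof of Corollary \ref{CFinsler}}\label{SFinsler}

\subsection{A $C^2$ suspension}
We run the construction of Section \ref{Sae}, using only the good blocks contained in $[-\frac12,\frac12]$. The same proof gives Denjoy leaves $\Gamma_c$ for almost every $c\in(-\frac12,\frac12)$.

Let $K_u$ be the compactly supported Hamiltonian that generates the isotopy $\psi_u^{(i(n))}$. Write $u=u(t)$ and $u'=u(t+1)$. On the floor of index $t$, the map $k_n$ is the time-one map of the Hamiltonian
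$$(s,z)\longmapsto\sigma_n\delta_n(u'-u)\,K_{u+s(u'-u)}(L^{-1}S^{-t}z),\qquad 0\le s\le1.$$
The derivative of its vector field is estimated exactly as in Lemma \ref{Lscale}, and this bounds its Hessian in $z$. Its other derivatives of order at most $2$ are $O(\sigma_n)$, with a constant that depends only on $i(n)$. If the constants $C^{(i)}$ in \eqref{Eslow} are taken large enough, its $C^2$ norm is therefore at most $100a_n$.

These Hamiltonians have disjoint supports. So their sum $\mathcal K(s,z)$ is of class $C^2$, is as $C^2$-small as we wish, and has time-one map $S^{-1}f$. Let $\varsigma:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Then
$$h(t,x,y)=\tfrac12y^2+\varsigma'(t)\,\mathcal K\big(\varsigma(t),x-ty,y\big),\qquad 0\le t\le1,$$
extends to a $C^2$ Hamiltonian that is $1$-periodic in $t$. It is $C^2$-close to $y^2/2$, equals $y^2/2$ for $|y|\ge\frac12$, and has time-one map $f$.

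The image of $\Gamma_c$ at time $t$ is invariant by the period map starting at time $t$, which is $C^1$-close to $S$. By Birkhoff's theorem, it is the graph of a $2$-Lipschitz function $Y_c(t,\cdot)$. The flow is Lipschitz, so $Y_c$ is Lipschitz on $\T^2$. Invariance gives $\partial_tY_c+\partial_x\big(h(t,x,Y_c)\big)=0$ almost everywhere. In other words, the form
$$\Omega_c=\big(1-h(t,x,Y_c)\big)dt+Y_c\,dx$$
is closed.

\subsection{The metric}
In the plane of covectors $p\,dt+y\,dx$, choose a smooth, centrally symmetric, closed convex curve of positive curvature that contains the arc $p=1-y^2/2$, $|y|\le1$. Over each $(t,x)\in\T^2$, replace this arc by $p=1-h(t,x,y)$, and modify the opposite arc symmetrically. The resulting curves have positive curvature and are the unit circles of a $C^2$ family of dual norms. By Legendre duality, they define a reversible, strongly convex $C^2$ Finsler metric.

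On the modified arc, the geodesic flow is a reparametrization of the flow of $h$. So every unit covector lies on the invariant graph of a closed Lipschitz form of dual norm $1$: either one of the forms $\pm\Omega_c$, or a constant form. A primitive of this form on $\R^2$ increases at unit speed along the corresponding geodesics, and at most at unit speed along any curve parametrized by arc length. Hence every geodesic is minimizing in $\R^2$.

If $\Gamma_c$ is a Denjoy leaf, the geodesics attached to $\Omega_c$ have direction $(1,c)$. Their return map to the circle $t=0$ has a wandering arc, so none of them is dense, and some of their orbits are not recurrent. Every orbit of the geodesic flow of a flat torus is recurrent, so the two flows are not orbit equivalent. \qed

\appendix
\section{Classical results}\label{App}

\begin{enumerate}
\item \emph{Birkhoff's theorem} \cite[Chapter I]{He}. An essential simple closed curve that is invariant by a symplectic twist diffeomorphism $f$ is the graph of a Lipschitz function.

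If $\|Df-S\|_\infty\le\frac1{10}$, the Lipschitz constant is at most $2$. Indeed, $f$ would reverse the horizontal order of two points joined by a chord of slope less than $-2$. The same holds for $f^{-1}$ and a chord of slope greater than $2$.

\item For a $C^0$-integrable symplectic twist diffeomorphism, the rotation number is a continuous and strictly increasing function of the leaf \cite[\S2.1]{AZ}.

\item The convergents of an irrational $\omega$ satisfy $\frac1{2q_{k+1}}<|q_k\omega-p_k|<\frac1{q_{k+1}}$, and $\|q\omega\|_\T\ge|q_k\omega-p_k|$ for $1\le q<q_{k+1}$.
\end{enumerate}

\end{document}
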